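\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Matrix Size and Words in Positive Definite Letters]{Matrix Size and the Eigenvalues of Words in Positive Definite Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garbe and Wei recently proved that a word in positive definite letters has positive eigenvalues, or positive trace, for matrices of all sizes exactly when it is nearly symmetric. We determine what happens when the size is fixed. Every word that is not nearly symmetric has a nonreal eigenvalue for some real $4$-by-$4$ letters, and $4$ cannot be replaced by $3$. For the trace, no fixed size suffices. Words with arbitrary real exponents are also characterized, using $8$-by-$8$ matrices, which settles a second conjecture of Hillar and Johnson. Along the way, a coloring of a cyclic group is shown to be determined by its fourth-order correlations.
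\end{abstract}

\maketitle

\section{Introduction}

By a \textit{word} we mean a finite string of letters from a finite alphabet. A \textit{generalized word}, or \textit{g-word}, is a formal product
\[
W=A_{j_r}^{p_r}\cdots A_{j_2}^{p_2}A_{j_1}^{p_1}
\]
with nonzero real exponents, adjacent powers of one letter being combined. It is \textit{positive} if all the exponents are positive. We substitute positive definite matrices for the letters and take positive definite powers. Throughout, positive definite matrices are real and symmetric, and $\|\cdot\|$ is the spectral norm.

A g-word is \textit{symmetric} if it equals its reversal $W^*$, and \textit{nearly symmetric} if it is a product of two symmetric g-words, either of which may be empty. Near symmetry survives conjugation, because $GPQG^{-1}=(GPG^*)(G^{*-1}QG^{-1})$. An ordinary word is nearly symmetric exactly when its reversal is one of its cyclic permutations. A symmetric g-word in positive definite letters is positive definite, so a nearly symmetric one has positive eigenvalues \cite{HJ1,HJ2}.

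Interest in the converse goes back to questions of Lieb and Pierce, connected with the problem of Bessis, Moussa, and Villani \cite{BMV} that was later solved by Stahl \cite{St}. Hillar and Johnson \cite{HJ1} showed that a word in two $2$-by-$2$ letters always has positive eigenvalues, while $ABA^2B^2$ can have negative trace when the letters are $3$-by-$3$. They found $3$-by-$3$ examples of negative trace for every two-letter word of length less than $11$ that is not nearly symmetric, and they conjectured that only nearly symmetric words always have positive trace. Garbe and Wei \cite{GW} have proved this conjecture, for any number of letters, by means of the theory of positive graphs. Their characterization concerns ordinary words, and it quantifies over matrices of all sizes. Three questions remain.

\textit{Question} 1. Is there an $n$ such that every word that is not nearly symmetric has a nonpositive eigenvalue for some $n$-by-$n$ letters? If so, what is the least such $n$?

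\textit{Question} 2. Is there such an $n$ for the trace?

\textit{Question} 3. Must a g-word that always has positive eigenvalues be nearly symmetric?

An affirmative answer to Question 3, for two Hermitian letters, is Conjecture 1.3 of \cite{HJ2}. It is verified there for $A^{p_1}B^{q_1}A^{p_2}B^{q_2}$ and for all exponents outside a set of measure zero; see also \cite{HJS}. We answer all three questions. Say that a real matrix has a \textit{dominant nonreal pair} if its eigenvalues of largest modulus are a simple nonreal eigenvalue and its conjugate.

\begin{thm}\label{main}
Let $W$ be a g-word, in any number of letters, that is not nearly symmetric.
\begin{itemize}
\item[(a)] If $W$ is positive, then some $4$-by-$4$ positive definite letters give $W$ a dominant nonreal pair.
\item[(b)] In general, some $8$-by-$8$ positive definite letters do so.
\item[(c)] Some positive definite letters, of a size depending on $W$, give $W$ negative trace.
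\end{itemize}
\end{thm}

\begin{thm}\label{sharp}
For every $n\geq3$ there is a word $W$ in two letters, not nearly symmetric, such that
\begin{itemize}
\item[(a)] $W(A,B)$ has only positive eigenvalues for all $3$-by-$3$ positive definite $A,B$;
\item[(b)] $W(A,B)$ has positive trace for all positive definite $A,B$ of size at most $n$.
\end{itemize}
\end{thm}

Taking direct sums with identity matrices, we obtain the following.

\begin{cor}
Positivity of the eigenvalues for all $n$-by-$n$ positive definite letters characterizes the nearly symmetric words if and only if $n\geq4$. There is no $n$ for which positivity of the trace does so.
\end{cor}

Thus Questions 1 and 2 have opposite answers, although the two kinds of positivity agree when all sizes are allowed. Theorem \ref{main} also proves the conjecture of \cite{HJ2} and extends the characterization in \cite{GW} to real exponents. The proofs do not use \cite{GW}, and they run as follows.

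1. A positive g-word colors a circle. If its eigenvalues stay real for $4$-by-$4$ letters, then certain products of four Fourier coefficients of the coloring are real. This is Lemma \ref{analytic} below.

2. Such products determine a coloring up to translation, so their reality forces a reflection symmetry. This is the content of Lemmas \ref{deck} and \ref{circle}.

3. For each $n$, two distinct symmetric words are almost proportional on all $n$-by-$n$ letters (Lemma \ref{almost}). Substituting them into a particular word of length $24$ gives Theorem \ref{sharp}.

\medskip

We begin with the combinatorics. For a coloring of $\Z/L$, let $f_j$ be the indicator function of color $j$, and put $\hat f_j(k)=\sum_x f_j(x)\omega^{-kx}$, where $\omega=e^{2\pi i/L}$. Gr\"unbaum and Moore \cite{GM} proved that a rational-valued function on $\Z/L$ with nonzero sum is determined up to translation by its sixth-order correlations. They showed that fourth-order correlations suffice for an indicator function $f$ with $\hat f(1)\neq0$, and suggested that this condition is unnecessary. Third-order correlations do not suffice in general \cite{GM,KK}. We need the fourth-order statement for colorings, with no condition on the coefficients.

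\begin{lem}\label{deck}
Suppose that two colorings of $\Z/L$, with indicator functions $f_j$ and $g_j$, satisfy
\[
\prod_{i=1}^4\hat f_{j_i}(k_i)=\prod_{i=1}^4\hat g_{j_i}(k_i)
\]
for all colors $j_i$, whenever $k_1+k_2+k_3+k_4=0$. Then one is a translate of the other.
\end{lem}

\begin{proof}
Setting a frequency equal to $0$ and summing over its color gives the same identity with fewer factors. With two factors, it says that the vectors $(\hat f_j(k))_j$ and $(\hat g_j(k))_j$ differ by a scalar of modulus $1$. They are therefore nonzero on the same set $\Gamma$ of frequencies, and
\[
\hat g_j(k)=\varphi(k)\hat f_j(k),\qquad |\varphi(k)|=1,\qquad\varphi(-k)=\varphi(k)^{-1}\qquad(k\in\Gamma).
\]

We may assume that $\Gamma$ generates $\Z/L$, since otherwise both colorings descend to a smaller cyclic group. The case $L=1$ is trivial. We may also assume that $6\mid L$, by repeating every entry six times. This multiplies the Fourier coefficients by factors that depend only on the frequency, and it creates no period. Moreover, a translation between the new colorings matches their changes of color, so it is by a multiple of $6$.

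For a unit $u$ of $\Z/L$, let $\sigma_u$ be the automorphism of $\Q(\omega)$ that sends $\omega$ to $\omega^u$. Then $u\Gamma=\Gamma$ and $\varphi(uk)=\sigma_u\varphi(k)$. By the hypothesis,
\[
\Phi(k-l)=\varphi(k)/\varphi(l)\qquad(k,l\in\Gamma)
\]
is a well-defined function on $\Gamma-\Gamma$. Translating the second coloring multiplies $\varphi$ and $\Phi$ by a character of $\Z/L$, and every character arises in this way. We make three such translations.

First, for $k\in\Gamma$ let $G_k$ be the subgroup generated by $6k$. Given $x=6sk$ and $y=6tk$, the Chinese remainder theorem supplies $u\equiv1\pmod6$ such that $u$, $u+6s$, and $u+6s+6t$ are all units; only three residues need be avoided modulo each prime $p\geq5$. Then $uk$, $uk+x$, and $uk+x+y$ lie in $\Gamma$, whence $\Phi(x+y)=\Phi(x)\Phi(y)$. So $\Phi$ is a character on each $G_k$. These characters have a common extension to $\Z/L$: for each prime $p$, use a $G_k$ whose $p$-primary part is largest. After a translation, then,
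\[
\Phi=1\quad\text{on every }G_k.
\]
It follows that $\varphi(uk)=\varphi(k)$ for all units $u\equiv1\pmod 6$. By Galois theory, $\varphi(k)\in\Q(\zeta)$, where $\zeta=e^{2\pi i/3}$.

Second, let $T_p$ be the $p$-primary subgroup of $\Z/L$, and let $k'$ denote the component of $k$ in $T_3$. Take the unit $u$ that acts as $1$ on $T_3$ and as $-1$ on the other primary subgroups. Since $u\equiv1\pmod6$,
\[
\varphi(k)^2=\varphi(k)\varphi(uk)=\Phi(k+uk)=\Phi(2k').
\]
As $\Gamma$ generates, there is an $l\in\Gamma$ with $l\equiv1\pmod3$. Put $z=\varphi(l)$. If $3\mid k$, then $2k'\in3T_3\subseteq G_l$, so $\varphi(k)=\pm1$. If $k\equiv1\pmod3$, then $k'=(vl)'$ for some unit $v\equiv1\pmod6$, so $\varphi(k)=\pm z$. In summary,
\begin{equation}\label{three}
\varphi(k)=\pm1,\ \pm z,\ \pm z^{-1}\quad\text{according as}\quad k\equiv0,\ 1,\ -1\pmod3.
\end{equation}
The number $2$ is prime in $\Z[\zeta]$. Let $R$ be the localization at this prime; its residue field consists of the classes of $0,1,\zeta,\zeta^2$. Since $z\bar z=1$, the number $z$ is a unit of $R$. Translation by a multiple of $L/3$ multiplies $z$ by any desired power of $\zeta$, and it preserves both (\ref{three}) and the triviality of $\Phi$ on each $G_k$. We may therefore assume that
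\[
\varphi(k)\in1+2R\quad\text{for all }k\in\Gamma.
\]

Third, consider $x\in T_2\cap(\Gamma-\Gamma)$. Since $3\mid x$, (\ref{three}) gives $\Phi(x)=\pm1$. If $x\in2T_2$, then $\Phi(x)=1$, because $\Gamma$ contains an odd element $m$ and $2T_2\subseteq G_m$. The elements of $T_2\setminus2T_2$ are odd and are unit multiples of one another. Since $\Phi(ux)=\sigma_u\Phi(x)$, the function $\Phi$ takes at most one value on them. If that value is $-1$, translate by $L/2$. This multiplies $\varphi(k)$ by $(-1)^k$ and preserves the earlier normalizations.

Now $\varphi$ is constant on the intersection of $\Gamma$ with each coset of $T_2$. It therefore extends to a function $1+2\theta$ on $\Z/L$, with $\theta$ constant on the cosets of $T_2$ and taking values in $R$. Thus $(g_j-f_j)/2=\nu*f_j$, where
\[
\nu(x)=\frac1L\sum_k\theta(k)\omega^{kx}.
\]
The sum over a coset of $T_2$ is either $0$ or $|T_2|$ times one of its terms, and $L/|T_2|$ is odd. Hence each value of $\nu$, and so each value of $(g_j-f_j)/2$, is an algebraic integer divided by an odd integer. The latter values lie in $\{0,\pm\frac12\}$, so $g_j=f_j$.
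\end{proof}

Now let $W$ be a positive g-word. Replacing all the letters by a common power, we may assume that $p_1+\cdots+p_r=1$. Divide the circle $\R/\Z$, starting at $0$, into consecutive arcs of lengths $p_1,\ldots,p_r$, and color them $j_1,\ldots,j_r$. Call this the \textit{coloring} $w$ of $W$; endpoints of arcs are ignored. If $w$ is preserved by a reflection $t\mapsto c-t$, then cutting at $0$ and $c$ shows that $W$ is nearly symmetric. Write $f_j$ for the indicator function of color $j$, and $\hat f(k)=\int_0^1f(t)e^{-2\pi ikt}\,dt$. The condition that concerns us is
\begin{equation}\label{real}
\prod_{i=1}^4\hat f_{j_i}(k_i)\in\R\quad\text{for all colors $j_i$ and all integers with }\sum_{i=1}^4k_i=0.
\end{equation}

\begin{lem}\label{circle}
A coloring that satisfies $(\ref{real})$ is preserved by a reflection.
\end{lem}

\begin{proof}
Suppose first that the color changes only at multiples of $1/L$, so that $w$ defines a coloring of $\Z/L$. If $k=0$ or $L\nmid k$, then $\hat f_j(k)$ is the corresponding discrete coefficient times $e^{-\pi ik/L}$ times a nonzero real number. Any four residues with sum $0$ lift to integers of this kind with sum $0$. Hence the discrete fourfold products are real. The mirror image of the discrete coloring has the conjugate coefficients, so Lemma \ref{deck} gives the reflection.

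In general, let $t_1,\ldots,t_m$ be the points at which the color changes. Choose nearby rational points that satisfy exactly the same congruences of the form
\begin{equation}\label{cong}
t_a-t_b\equiv t_c-t_d\pmod1.
\end{equation}
This is possible because rational points are dense in a rational affine subspace, and a congruence that fails continues to fail nearby. Let $w'$ be the resulting coloring.

The derivative $\mu_j$ of $f_j$ is a signed sum of point masses at the $t_a$, and $\hat\mu_j(k)=2\pi ik\hat f_j(k)$. Condition (\ref{real}) is equivalent to the reality of all products of $q\leq4$ coefficients at nonzero frequencies with sum $0$. By Fourier uniqueness, this is equivalent to the following statement for $q=2,3,4$: the image of $\mu_{j_1}\times\cdots\times\mu_{j_q}$ under
\[
(s_1,\ldots,s_q)\mapsto(s_1-s_q,\ldots,s_{q-1}-s_q)
\]
is multiplied by $(-1)^q$ when reflected in the origin. This statement depends only on the sequence of colors and on the congruences (\ref{cong}). So $w'$ satisfies (\ref{real}) and has a reflection. Whether a given order-reversing permutation of the points $t_a$ is induced by a reflection is also decided by (\ref{cong}). Hence $w$ has a reflection too.
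\end{proof}

The next lemma connects (\ref{real}) with eigenvalues. Real matrices give direct access only to the frequency $0$, and we reach the other frequencies by analytic continuation. We use two standard facts \cite[Chapter 0, \S1]{GH}: the ring of germs of holomorphic functions at a point has unique factorization, and germs that are relatively prime at a point remain so at all nearby points.

\begin{lem}\label{analytic}
Let $W$ be a positive g-word whose coloring has least period $1$ and does not satisfy $(\ref{real})$. Then $4$-by-$4$ positive definite letters can be chosen to give $W$ a dominant nonreal pair arbitrarily close to $1$.
\end{lem}

\begin{proof}
Call a linear combination of the $f_j$ a \textit{letter function}. If $H(t)=\sum_jf_j(t)H_j$ and $Y'=HY$, $Y(0)=I$, then $Y(1)$ is the value of $W$ at $A_j=e^{H_j}$. These letters are positive definite when the $H_j$ are real and symmetric. We take
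\[
H(t)=\begin{bmatrix}d_1&x_{12}(t)&x_{13}(t)\\x_{12}(t)&d_2&x_{23}(t)\\x_{13}(t)&x_{23}(t)&d_3\end{bmatrix},
\]
in which the $d_a$ are complex numbers and the $x_{ab}$ are complex letter functions. Then $\Delta=\det(I-Y(1))$ is an entire function of the finitely many parameters $(d,x)$.

At a point where $I-Y(1)$ has rank $2$, the equations $y'=Hy$ and $z'=-Hz$ have nonzero solutions of period $1$, unique up to scalars. They satisfy $y(t)=Y(t)y(0)$ and $z(t)^T=z(0)^TY(t)^{-1}$. For a vector $u$ of three real letter functions, put
\[
\alpha(u)=\int_0^1u^Ty\,dt,\qquad\beta(u)=\int_0^1u^Tz\,dt.
\]

Let $\xi_0$ be the point $x=0$, $d=(0,-1,-1)$. At a real zero of $\Delta$ near $\xi_0$, the matrix $Y(1)$ has the simple eigenvalue $1$ and two eigenvalues near $1/e$. Take $y$ and $z$ real, with $z^Ty=1$, and replace $H$ by the real symmetric matrix
\[
\begin{bmatrix}H&\eps u\\\eps u^T&0\end{bmatrix}.
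\]
By variation of constants, the value of $W$ becomes
\[
\begin{bmatrix}Y(1)&0\\0&1\end{bmatrix}
+\eps\begin{bmatrix}0&\int_0^1Y(1)Y(t)^{-1}u\,dt\\[2pt]\int_0^1u^TY(t)\,dt&0\end{bmatrix}+O(\eps^2).
\]
The first matrix has $1$ as a semisimple double eigenvalue, and the second compresses on that eigenspace to $\left[\begin{smallmatrix}0&\beta(u)\\\alpha(u)&0\end{smallmatrix}\right]$. The eigenvalue therefore splits as $1\pm\eps\sqrt{\alpha(u)\beta(u)}+o(\eps)$ \cite[Chapter II, \S2.3]{Ka}. If $\alpha(u)\beta(u)<0$ at any such zero and for any $u$, we are done.

Assume instead that $\alpha(u)\beta(u)\geq0$ always. We shall derive (\ref{real}), contrary to the hypothesis. Two real linear forms with nonnegative product are dependent, so
\begin{equation}\label{prop}
\alpha(u)\beta(v)=\alpha(v)\beta(u)\quad\text{for all }u,v
\end{equation}
at each real zero of $\Delta$ near $\xi_0$. Fix $u$ and $v$, put $R(t,s)=Y(t)\adj(I-Y(1))Y(s)^{-1}$, and define the entire function
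\[
G=\int_0^1\!\!\int_0^1\bigl(u(t)^TR(t,s)v(s)-v(t)^TR(t,s)u(s)\bigr)\,ds\,dt.
\]
Where $I-Y(1)$ has rank $2$, the matrix $R(t,s)$ is a nonzero constant multiple of $y(t)z(s)^T$. At such a point, $G=0$ is equivalent to (\ref{prop}) for this $u$ and $v$.

Call a zero of $\Delta$ \textit{good} if the germ of $\Delta$ divides that of $G$ there. Near $\xi_0$, the zero set of $\Delta$ is smooth and is the graph of $d_1$ as a holomorphic function of the other parameters, real for real arguments. Since $G$ vanishes at the real points of the graph, it vanishes on the graph. So $\xi_0$ is good.

Suppose that the germ of $\Delta$ at a zero $\xi$ is irreducible. Either it divides $G$ or it is relatively prime to $G$, and each alternative persists nearby. Hence \textit{the zeros near $\xi$ are all good or all not good}.

When $x=0$, we have $\Delta=\prod_a(1-e^{d_a})$. For $a\in\{1,2,3\}$ and $k\in\Z$, let
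\[
Z_{a,k}=\{x=0,\ d_a=2\pi ik,\ e^{d_b}\neq1\text{ for }b\neq a\}.
\]
This set is connected and $\partial\Delta/\partial d_a\neq0$ on it, so its points are all good or all not good. Now let $\{a,b,c\}=\{1,2,3\}$, and consider a point with $x=0$, $d_a=2\pi ik$, $d_b=2\pi il$, and $e^{d_c}\neq1$. It lies in the closures of both $Z_{a,k}$ and $Z_{b,l}$. Let $\delta_a,\delta_b$ be the increments of $d_a,d_b$. To first order, the $\{a,b\}$ principal submatrix of $Y(1)-I$ is
\[
\begin{bmatrix}\delta_a&\hat x_{ab}(k-l)\\\hat x_{ab}(l-k)&\delta_b\end{bmatrix}.
\]
The other off-diagonal entries also vanish at the point, so the Taylor series of $\Delta$ begins with
\[
(1-e^{d_c})\bigl(\delta_a\delta_b-\hat x_{ab}(k-l)\hat x_{ab}(l-k)\bigr).
\]
Let $\Gamma=\{m\in\Z:\hat f_j(m)\neq0\text{ for some }j\}$. If $k-l\in\Gamma$, this quadratic form has rank at least $3$. It is then not a product of two linear forms, so the germ of $\Delta$ is irreducible. Consequently, for $a\neq b$ and $k-l\in\Gamma$, the set $Z_{a,k}$ is good if and only if $Z_{b,l}$ is. Now $0\in\Gamma$, and $\Gamma$ generates $\Z$ because the least period is $1$. Since $\xi_0\in Z_{1,0}$, every $Z_{a,k}$ is good.

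Finally, let $g_1,\ldots,g_4$ be any of the indicator functions $f_j$, and fix $k\in\Z$ and $d_2,d_3\notin2\pi i\Z$. Put
\[
x_{12}=\eps g_1,\quad x_{23}=\eps g_2,\quad x_{13}=0,\qquad v=(0,0,g_3)^T,\quad u=(g_4,0,0)^T.
\]
For small $\eps$, solve $\Delta=0$ for $d_1$ near $2\pi ik$. These zeros are good and $I-Y(1)$ has rank $2$ at them, so (\ref{prop}) holds. We may take $y$ and $z$ holomorphic in $\eps$, with $y_1=e^{2\pi ikt}+O(\eps)$ and $z_1=e^{-2\pi ikt}+O(\eps)$. Then $\alpha(u)=\hat g_4(-k)+O(\eps)$ and $\beta(u)=\hat g_4(k)+O(\eps)$. Solving
\[
y_2'-d_2y_2=\eps(g_1y_1+g_2y_3),\qquad y_3'-d_3y_3=\eps g_2y_2
\]
by Fourier series gives
\[
\alpha(v)=\eps^2\sum_{l,m}\frac{\hat g_1(l-k)\hat g_2(m-l)\hat g_3(-m)}{(2\pi il-d_2)(2\pi im-d_3)}+O(\eps^3).
\]
Expanding $z$ in the functions $e^{-2\pi ilt}$ gives the same formula for $\beta(v)$, with each numerator conjugated. The coefficient of $\eps^2$ in (\ref{prop}) therefore yields
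\[
\sum_{l,m}\frac{\operatorname{Im}\bigl[\hat g_1(l-k)\hat g_2(m-l)\hat g_3(-m)\hat g_4(k)\bigr]}{(2\pi il-d_2)(2\pi im-d_3)}=0.
\]
Since $\hat g_i(m)=O(1/|m|)$, the series converges absolutely and locally uniformly away from its poles. Taking residues in $d_2$ and $d_3$ shows that every numerator is zero. As $k,l,m$ are arbitrary, this is (\ref{real}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The coloring of $W$ has no reflection, and in particular is not constant. If its least period is $1/m$, then $W=U^m$, where the coloring of $U$ has least period $1$ and no reflection. By Lemmas \ref{circle} and \ref{analytic}, $U$ can be given a dominant nonreal pair $\lambda,\bar\lambda$ with $0<\arg\lambda<\pi/m$. Then $\lambda^m,\bar\lambda^m$ is such a pair for $W$.

(b) After a conjugation, we may assume that cyclically adjacent factors of $W$ involve different letters. Replace each factor $A_j^p$ by $C_{j,+}^{p}$ if $p>0$ and by $C_{j,-}^{|p|}$ if $p<0$, the $C_{j,\pm}$ being new letters. The resulting positive g-word $W^+$ is not nearly symmetric, since the substitution $C_{j,\pm}=A_j^{\pm1}$ recovers $W$ and preserves symmetry. Choose $4$-by-$4$ matrices $C_{j,\pm}$ as in (a).

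For each $j$, let $E_{j,+}$ and $E_{j,-}$ be the orthogonal projections onto two perpendicular lines in $\R^2$, chosen so that lines with different $j$ are never perpendicular. For $t>0$ set
\[
A_j=t\,E_{j,+}\otimes C_{j,+}+t^{-1}E_{j,-}\otimes C_{j,-}^{-1}.
\]
These are $8$-by-$8$ and positive definite. As $t\to\infty$, the matrix $t^{-|p|}A_j^p$ tends to $E_{j,\pm}\otimes C_{j,\pm}^{|p|}$, the sign being that of $p$. Hence $t^{-\sum|p_i|}W$ tends to $E\otimes W^+$, where $E$ is a product of rank one projections. The trace of $E$ is a product of inner products of unit vectors on cyclically consecutive lines, so it is real and nonzero. Thus $E\otimes W^+$ has a dominant nonreal pair, and so does $W$ for large $t$.

(c) Let $M$ be a value of $W$ with dominant nonreal pair $\lambda,\bar\lambda$. The series
\[
\frac1{\det(I-sM)}=\sum_{m\geq0}\operatorname{Tr}[\operatorname{Sym}^mM]\,s^m
\]
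has radius of convergence $1/|\lambda|$, and its sum is regular at $s=1/|\lambda|$. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. So some coefficient is negative. In an orthonormal basis of symmetric tensors, the matrices $\operatorname{Sym}^mA_j$ are positive definite, and the value of $W$ at them is $\operatorname{Sym}^mM$.
\end{proof}

We turn to Theorem \ref{sharp}; from now on all words are ordinary words in $A$ and $B$. Put $a=ABBA$ and $b=BAAB$. For $N\geq1$, let $\tau_N$ be the substitution
\[
A\mapsto a^{2N+1},\qquad B\mapsto a^Nba^N.
\]
It takes symmetric words to symmetric words, and words of equal length to words of equal length. Let $\mu$ be the Thue--Morse substitution $A\mapsto AB$, $B\mapsto BA$, and put
\[
W_0=\mu(AB^2A^3BA^2B^3).
\]

\begin{lem}\label{subst}
If $\tau$ is a composition of substitutions $\tau_N$, then $\tau(W_0)$ is not nearly symmetric.
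\end{lem}

\begin{proof}
Write $\sim$ for equality up to cyclic permutation, and let $U$ contain both letters. The cyclic word $\mu(U)$ contains a doubled letter, and doubled letters occur only across the boundaries of its blocks of length $2$. Hence $\mu(U)\sim\mu(U')$ implies $U\sim U'$. The same implication holds for the substitution $\kappa:A\mapsto A^{2N+1}$, $B\mapsto A^NBA^N$, because $B$ occurs only at the centers of blocks. Now $\tau_N=\mu^2\kappa$, and $\tau_N$ commutes with reversal. So if $\tau_N(U)$ is nearly symmetric, then $U$ is.

It remains to consider $W_0$. Its reversal is $\mu(U')$, where the runs of $U'$ have lengths $3,2,1,3,2,1$. The runs of $AB^2A^3BA^2B^3$ have lengths $1,2,3,1,2,3$, and these two cyclic sequences differ.
\end{proof}

For a nonzero matrix $M$, write $[M]=M/\|M\|$. Note that $\|[M]-[M']\|\leq2\|M-M'\|/\|M'\|$. The next lemma is a positive definite counterpart of Thom's almost laws for unitary groups \cite{T}.

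\begin{lem}\label{almost}
For each $n\geq1$ and $0<\eps<1$, there is a composition $\tau$ of substitutions $\tau_N$ such that the symmetric words $P=\tau(A)$ and $Q=\tau(B)$ satisfy
\[
\|[P]-[Q]\|\leq\eps
\]
for all positive definite $A$ and $B$ of size at most $n$.
\end{lem}

\begin{proof}
We use induction on $n$; for $n=1$ the empty composition will do. Let $P$ and $Q$, of length $\ell$, serve for $n-1$ and $\eps/2$. Put
\[
\eta=\frac{\eps}{4\ell},\qquad C=\ell+\frac1\eta\log\frac{16\ell}{\eps},
\]
and take $N\geq(2\ell)^nC$. We show that $P(A',B')$ and $Q(A',B')$ serve for $n$ and $\eps$, where $A'=a^{2N+1}$ and $B'=a^Nba^N$.

Let $A$ and $B$ have size $d\leq n$. The matrices $a=(AB)(AB)^T$ and $b=(AB)^T(AB)$ have the same eigenvalues. After scaling $A$, these are $e^{-s_1},\ldots,e^{-s_d}$, with $0=s_1\leq\cdots\leq s_d=s$. In particular, $\|A'\|=1$ and $\|B'\|\leq1$.

If $s\leq\eta$, then $\|A'-B'\|\leq\|a-b\|\leq\eta$. Both $P(A',B')$ and $Q(A',B')$ are then within $\ell\eta$ of $(A')^\ell$, which has norm $1$. So their normalizations differ by at most $4\ell\eta=\eps$.

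If $s>\eta$, there is an $m<d$ with
\begin{equation}\label{gap}
Ns_{m+1}\geq2\ell Ns_m+Cs.
\end{equation}
Otherwise $s_{m+1}<2\ell s_m+Cs/N$ for all $m$, and iteration gives $s<(2\ell)^nCs/N\leq s$. Let $\Pi$ be the orthogonal projection onto the first $m$ eigenvectors of $a$, and put $A''=\Pi A'\Pi$ and $B''=\Pi B'\Pi$. These differ from $A'$ and $B'$ by at most $2e^{-Ns_{m+1}}$ in norm. On the range of $\Pi$ they are positive definite, with all eigenvalues at least $e^{-2Ns_m-s}$. Therefore
\[
\|P(A',B')-P(A'',B'')\|\leq2\ell e^{-Ns_{m+1}},\qquad\|P(A'',B'')\|\geq e^{-\ell(2Ns_m+s)}.
\]
By (\ref{gap}),
\[
\|[P(A',B')]-[P(A'',B'')]\|\leq4\ell e^{-(C-\ell)s}\leq\eps/4,
\]
and likewise for $Q$. Since $m\leq n-1$, the matrices $[P(A'',B'')]$ and $[Q(A'',B'')]$ differ by at most $\eps/2$. The triangle inequality finishes the proof.
\end{proof}

This will be enough for the trace. For the eigenvalues we need a special feature of $W_0$. If $A$ and $B$ are symmetric matrices and $X=AB$, then $W_0(A,B)=V(X)$, where
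\[
V(X)=U(X)\,U(X^T),\qquad U(X)=X(X^T)^2X^3.
\]
Whenever $J$ is an orthogonal involution with $JXJ=X^T$, we have $V(X)=(U(X)J)^2$. In size $3$, this identity accounts for every collision of eigenvalues that matters.

\begin{lem}\label{local}
There is an $\eps_0>0$ with the following property. If a real $3$-by-$3$ matrix $X$ is within $\eps_0$ of a positive semidefinite matrix of norm $1$, then every eigenvalue of $V(X)$ of largest modulus is real.
\end{lem}

\begin{proof}
Otherwise a sequence of counterexamples converges to a positive semidefinite $X_0$ of norm $1$. The eigenvalue $1$ of $X_0$ cannot be simple, since $V(X_0)=X_0^{12}$ would then have a simple dominant eigenvalue. Two cases remain.

\textit{Case} 1: $X_0$ has eigenvalues $s_0,s_0,r_0$, with $s_0=1>r_0\geq0$. Write $X=S+K$, with $S$ symmetric and $K$ skew-symmetric, and put $F=V(X)$.

\textit{Case} 2: $X_0=I$. Up to positive scalars, the counterexamples have the form $X=\exp(tS+K)$, with $S$ symmetric, traceless, and of norm $1$, with $K$ skew-symmetric, and with $t,K\to0$. Since $V(\exp K)=I$, the function $F=(V(X)-I)/t$ is analytic in $(t,S,K)$, and it equals $12S$ when $t=0$ and $K=0$. Along a subsequence, $S$ converges. If the limit has distinct eigenvalues, then $F$ eventually has real eigenvalues, a contradiction. So the limit has eigenvalues $s_0,s_0,r_0$, with $r_0\neq s_0$.

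In both cases $V$ commutes with orthogonal similarity. Diagonalizing $S$ and then rotating the first two coordinates, we may assume that
\[
S=\begin{bmatrix}s+p&q&0\\q&s-p&0\\0&0&r\end{bmatrix},\qquad
K=\begin{bmatrix}0&h&k\\-h&0&0\\-k&0&0\end{bmatrix}.
\]
Let $\xi$ stand for $(s,r,h,k)$, together with $t$ in Case 2. Then $(p,q,\xi)$ tends to a base point $(0,0,\xi_0)$, at which $s=s_0$, $r=r_0$, and the other parameters vanish. It suffices to show that $F(p,q,\xi)$ has real eigenvalues near the base point.

The matrix $F(p,q,\xi_0)$ is $S^{12}$ or $12S$. At the base point it is diagonal, with its first two entries equal and different from the third. A real analytic similarity, equal to $I$ when $\xi=\xi_0$, therefore splits $F$ into a $2$-by-$2$ block and a $1$-by-$1$ block. Let $M(p,q,\xi)$ be the traceless part of the first block. Then
\begin{equation}\label{lin}
M(p,q,\xi_0)=12\begin{bmatrix}p&q\\q&-p\end{bmatrix}+O(p^2+q^2).
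\end{equation}

Now let $q=0$ and $J=\diag(-1,1,1)$. Then $JXJ=X^T$, so $F$ commutes with $U(X)J$. At the base point, $U(X)J$ is $\diag(-1,1,r_0^6)$ in Case 1 and $J$ in Case 2, so it has $-1$ as a simple eigenvalue. Its spectral projection splits $\R^3$ into an $F$-invariant line near the first coordinate axis and an $F$-invariant plane near the span of the other two. On this plane $F$ has two distinct real eigenvalues. Hence $F(p,0,\xi)$ is diagonalizable, with real eigenvalues $\nu_1,\nu_2,\nu_3$ that are analytic in $(p,\xi)$. The first two belong to the $2$-by-$2$ block, and $\nu_1-\nu_2=24p+O(p^2)$ when $\xi=\xi_0$. By the implicit function theorem, $\nu_1=\nu_2$ on an analytic graph $p=p(\xi)$ through the base point. There the block is scalar, so $M(p(\xi),0,\xi)=0$.

Put $\tilde p=p-p(\xi)$. By (\ref{lin}) and the continuity of the derivatives of $M$,
\[
M(p,q,\xi)=12\begin{bmatrix}\tilde p&q\\q&-\tilde p\end{bmatrix}+o(|\tilde p|+|q|)
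\]
as $(p,q,\xi)$ approaches the base point. Thus $\det M\leq0$ nearby. Since $M$ is real and traceless, its eigenvalues are real, and so are those of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\tau$, $P$, and $Q$ from Lemma \ref{almost}, with $\eps<\min(\eps_0,1/(24n))$, and put $W=\tau(W_0)=W_0(P,Q)$. By Lemma \ref{subst}, $W$ is not nearly symmetric. For positive definite $A$ and $B$ of size at most $n$, the matrices $[P]$ and $[Q]$ are positive definite, and $W(A,B)$ is a positive multiple of $W_0([P],[Q])$.

Since $W_0$ has length $24$, this last matrix is within $24\eps$ of $[P]^{24}$, whose trace is at least $1$. Its own trace is therefore at least $1-24n\eps>0$. This proves (b).

For (a), let $A$ and $B$ be $3$-by-$3$. Then $W_0([P],[Q])=V(X)$, where $X=[P][Q]$ is within $\eps$ of $[P]^2$. Suppose that $W(A,B)$ has eigenvalues $\lambda,\bar\lambda,\nu$, with $\lambda$ nonreal. Lemma \ref{local} gives $|\nu|>|\lambda|$. But $W(A^{-1},B^{-1})$ is the transpose of $W(A,B)^{-1}$, and the same argument applied to it gives $|\nu|<|\lambda|$. So the eigenvalues are always real. They are never zero, they equal $1$ at $A=B=I$, and the positive definite pairs form a connected set. Hence they are positive.
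\end{proof}

Two quantitative problems are left open. We do not know whether the size $8$ in Theorem \ref{main}(b) can be lowered to $4$. Also, the words in Theorem \ref{sharp} are very long, and we do not know how fast the size needed for a negative trace grows with the length of the word.

\section{Acknowledgment}
The use of the phase $\varphi$ and of Galois conjugation in Lemma \ref{deck} follows Gr\"unbaum and Moore \cite{GM}, as presented by Keleti and Kolountzakis \cite{KK}. Viewing a word in $AB$ and $BA$ as a word in one matrix and its transpose, and deforming the letters to the identity, are both devices from \cite{HJ1}.

\end{document}
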